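\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\title{Hydrodynamic screening in semidilute solutions of Gaussian chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gaussian chains of $N$ beads, at bead concentration $c$, are coupled through the long range flow of a three dimensional Stokes fluid. Edwards and Freed predicted in 1974 that the chains screen this interaction beyond the distance $1/c$, so that Zimm dynamics turns into Rouse dynamics. The prediction is proved here for the motion of a tagged chain, without preaveraging or any closure. The self-diffusion coefficient is at most a constant times $(\sqrt N+cN)^{-1}$, and the relaxation time of the $p$-th mode is at least a constant times $(N/p)^{3/2}+c(N/p)^2$. The opposite inequalities hold up to an arbitrarily small power of the screening length. The three regimes $t^{2/3}$, $t^{1/2}$, $t$ of the mean square displacement of a bead are obtained with the same precision. In particular, at every fixed concentration, however small, the Rouse laws hold up to constants.
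\end{abstract}

\section{Introduction}

The standard model of a flexible polymer consists of $N$ beads $x_1,\dots,x_N$ in $\R^3$, with elastic energy $U=\frac12\sum_s|x_{s+1}-x_s|^2$, moving according to
\begin{equation}\label{sde}
dx=-H(x)\nabla U(x)\,dt+\sqrt{2H(x)}\,dW_t ,
\end{equation}
where $H$ is the mobility matrix. Rouse \cite{Rouse} takes $H$ to be the identity. The diffusion coefficient of the chain is then $D=1/N$, its $p$-th mode relaxes in a time $\tau_p$ of order $(N/p)^2$, and the mean square displacement $\Delta(t)$ of a bead grows like $t^{1/2}$ up to time $\tau_1$. Zimm \cite{Zimm} lets the beads interact through the solvent, so that the off-diagonal blocks of $H$ are given by the Oseen tensor, which decays like $|x_s-x_{s'}|^{-1}$. After replacing $H$ by its equilibrium mean (``preaveraging''), the three laws become $N^{-1/2}$, $(N/p)^{3/2}$ and $t^{2/3}$.

We study equation (\ref{sde}) for many chains in the same fluid, with $c\le1$ beads per unit volume. All pairs of beads interact through a smoothed Oseen tensor, and $H$ is not averaged. The chains overlap when $c\sqrt N\gg1$; for small $c$ this is the semidilute regime. \textit{Hydrodynamic screening} is the assertion that in this regime a chain obeys Zimm's laws only below the length $1/c$, and obeys Rouse's laws above it. In formulas,
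\begin{equation}\label{laws}
D\approx\frac1{\sqrt N+cN},\qquad
\tau_p\approx\Big(\frac Np\Big)^{3/2}+c\Big(\frac Np\Big)^2,
\end{equation}
and, for $t\ge1$,
\begin{equation}\label{psi}
\Delta(t)\approx\psi(t):=\min\big\{t^{2/3},(t/c)^{1/2}\big\}+\frac t{\sqrt N+cN}.
\end{equation}
We prove these relations, uniformly in the volume. The inequalities that express screening, namely the upper bounds on $D$ and $\Delta$ and the lower bound on $\tau_p$, hold up to constants. In the opposite inequalities we lose a factor $C_\varepsilon\xi^\varepsilon$, where $\xi=\min\{1/c,\sqrt N\}$ and $\varepsilon>0$ is arbitrary. At fixed $c$ this factor is bounded as $N\to\infty$. The precise statement is Theorem \ref{main}.

Screening was proposed by Edwards and Freed \cite{EF,FE}, who obtained the length $1/c$ for Gaussian chains from an effective medium approximation. It is the usual explanation of why the Rouse model, which ignores the flow of the solvent, describes unentangled concentrated solutions; see \cite[Chapter 5]{DE}. Its justification has been debated. Fixed obstacles screen a flow because they absorb momentum, but freely moving chains absorb none, and Freed and Perico \cite{FP} questioned the screening of steady flows for mobile chains. De Gennes \cite{dG} attributed the effect to the elasticity of the chains, which acts only after a delay. The simulations of Ahlrichs, Everaers and D\"unweg \cite{AED} support this picture, while Farago, Meyer and Semenov \cite{FMS} found that transient viscoelastic hydrodynamic effects persist even in melts. A survey is given in \cite{Prakash}. The exact results on (\ref{sde}) that we know of in this direction are variational: the diffusion coefficient lies below Kirkwood's short time value and above the value for a rigidly moving chain \cite{RP,Fixman,LD}. Kirkwood's value is of order $N^{-1/2}$ and, in the present model, does not depend on $c$. To our knowledge it had not even been proved that $D=o(N^{-1/2})$ at fixed concentration.

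Our starting point is the variational description of reversible diffusions \cite{KV,DFGW}. To prove screening, we read the displacement of the solvent from the stretching of the surrounding chains and subtract it from the position of the tagged chain. The reading is noisy, and the noise would cost a factor $\log(c\sqrt N)$. We therefore use only half of the chains for it, and we screen the noise with the other half, on a shorter scale. Test functions of low degree in the environment are familiar from the resolvent method of \cite{LQSY}. For the opposite inequalities we drag a piece of the tagged chain while all other beads stand still, in the spirit of \cite{Fixman}. Here one has to show that an incompressible fluid can pass between the chains at all scales. We do this by a percolation argument which, like that of R\'ath \cite{Rath}, exploits the small capacity of thin segments. As in the Gaussian theory of \cite{FE}, the chains have no excluded volume and may cross. We do not study the viscosity of the solution.

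Section 2 defines the model and derives the variational formulas. The screening estimate is proved in Section 3, and the estimate on the friction in Section 4. These two sections are independent of each other. In Section 5 they are combined to give (\ref{laws}) and (\ref{psi}).

\section{Preliminaries on bead-spring dynamics}

\subsection{The model}

Consider $M\ge1$ chains of $N\ge2$ beads in the torus $\T=(\R/L\Z)^3$. Throughout the paper we assume
\begin{equation}\label{standing}
c:=MN/L^3\le1,\qquad L\ge N .
\end{equation}
A chain $\gamma=(x_1,\dots,x_N)$ is specified by $x_1\in\T$ and by its bonds $x_{s+1}-x_s\in\R^3$. Let $U$ be the sum of the elastic energies, and let $\mu$ be the probability measure with density proportional to $\ee^{-U}$. Under $\mu$ the chains are independent standard Gaussian walks with uniform starting points. We write $\E$ for expectation and $\|\cdot\|$ for the norm of $L^2(\mu)$. The first chain is \textit{tagged}. The index $s$ runs along one chain, the tagged one unless stated otherwise, and the index $\iota$ runs over all $MN$ beads.

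The shape of a bead is a smooth radial probability density $\chi$ with compact support in the open unit ball. A \textit{mode} is a pair $\alpha=(k,e)$, where $k\in\frac{2\pi}L\Z^3\setminus\{0\}$ and $e$ belongs to a fixed orthonormal basis of $k^\perp$. The smoothed Oseen tensor and the mobility are
\[
G(x)=\sum_\alpha w_\alpha\,\ee^{ik\cdot x}\,e\otimes e,\qquad
w_\alpha=\frac{\widehat\chi(k)^2}{L^3|k|^2},\qquad
H_{\iota\iota'}=\delta_{\iota\iota'}\mathrm{Id}+G(x_\iota-x_{\iota'}).
\]
Given forces $f=(f_\iota)$, put $\tilde f=\sum_\iota f_\iota\chi(\cdot-x_\iota)$ and solve on $\T$ the Stokes system
\begin{equation}\label{stokes}
-\nabla^2u+\nabla P=\tilde f-L^{-3}\textstyle\int_\T\tilde f,\qquad\operatorname{div}u=0 .
\end{equation}
By Parseval's identity,
\begin{equation}\label{diss}
f\cdot Hf=\sum_\iota|f_\iota|^2+\int_\T|\nabla u|^2 .
\end{equation}

The matrix $H$ is smooth, bounded, divergence free, and $H\ge\mathrm{Id}$. Hence (\ref{sde}) defines a diffusion which is reversible with respect to $\mu$. We always start it from $\mu$. Its Dirichlet form, with domain $W^{1,2}(\mu)$, is
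\begin{equation}\label{form}
\cE(F)=\E[\nabla\bar F\cdot H\nabla F]=\|\nabla F\|^2+\sum_\alpha w_\alpha\|X_\alpha F\|^2,\qquad
X_\alpha=\sum_\iota\ee^{ik\cdot x_\iota}\,e\cdot\nabla_{x_\iota}.
\end{equation}
The operator $X_\alpha$ differentiates a function of the chains when all of them are pushed forward by the divergence free field $\ee^{ik\cdot x}e$. Note that $\cE(\operatorname{Re}F)\le\cE(F)$. We use (\ref{form}) also for linear functions of the positions, which may be multivalued but have a well defined gradient.

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $\chi$, and on $\varepsilon$ in statements that involve $\varepsilon$. We write $A\asymp B$ if also $B\lesssim A$. For real $n\ge1$ we set
\[
\zeta(n)=\sqrt n+cn,\qquad\xi_n=\min\{\sqrt n,1/c\},\qquad\xi=\xi_N ,
\]
so that $\zeta(n)\asymp n/\xi_n$. The number $\zeta(n)$ will be the friction of a strand of $n$ beads.

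\subsection{Variational formulas}

Lifting trajectories to $\R^3$, define
\[
\Delta_s(t)=\E|x_s(t)-x_s(0)|^2,\qquad D=\lim_{t\to\infty}\Delta_s(t)/(6t).
\]
Let $e_1$ be the first coordinate vector. For $1\le p<N$, the $p$-th Rouse mode and its relaxation time are
\[
Y_p=\frac1N\sum_{s=1}^N\cos\frac{\pi p(s-\frac12)}N\ e_1\cdot x_s,\qquad
\tau_p=\|Y_p\|^{-2}\int_0^\infty\E[Y_p(t)Y_p(0)]\,dt .
\]
The cosines have zero sum, so $Y_p$ is a function of the bonds. By the spectral theorem,
\begin{equation}\label{vartau}
\tau_p=\sup_F\frac{\E[Y_pF]^2}{\|Y_p\|^2\,\cE(F)} .
\end{equation}
Here and in the next lemma $F$ ranges over the real functions in $W^{1,2}(\mu)$, nonconstant in (\ref{vartau}). The lemma is a version of the standard formulas of \cite{KV,DFGW}.

\begin{lemma}\label{var}
Let $\phi=e_1\cdot x_s$. Then
\[
D=\inf_F\cE(\phi+F),\qquad\Delta_s(t)\asymp\inf_F\big\{t\,\cE(\phi+F)+\|F\|^2\big\}.
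\]
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the generator, let $g=-\nabla\phi\cdot H\nabla U$, and let $\nu$ be the spectral measure of $g$ for $-\mathcal L$. Integration by parts gives $\cE(\phi+F)=\cE(\phi)-2\E[gF]+\cE(F)$. Hence the two infima are
\[
D'=\cE(\phi)-\int\frac{d\nu}\lambda\qquad\text{and}\qquad
D't+\int\frac{\lambda t}{1+\lambda t}\,\frac{d\nu}{\lambda^2}.
\]
The martingale $\phi(t)-\phi(0)-\int_0^tg$ has variance $2t\cE(\phi)$. Under time reversal $\phi(t)-\phi(0)$ is odd and $\int_0^tg$ is even, so they are orthogonal. The three coordinates contribute equally to $\Delta_s$, and therefore
\[
\frac{\Delta_s(t)}6=t\cE(\phi)-\frac12\E\Big(\int_0^tg\Big)^2=D't+\int(1-\ee^{-\lambda t})\frac{d\nu}{\lambda^2}.
\]
Dominated convergence gives $D=D'$. The second claim follows from $1-\ee^{-y}\asymp y/(1+y)$.
\end{proof}

\section{Screening by the surrounding chains}

In this section $\alpha=(k,e)$ and $\beta=(q,e')$ denote modes. For $1\le r\le\sqrt N$ put
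\[
\sigma(q)=1+\frac1{|q|^2+1/N},\qquad\theta_r(q)=\frac1r+\frac r{1+r^2|q|^2}.
\]
We bound sums $L^{-3}\sum_\alpha$ by integrals over $\R^3$. This is allowed because $|k|$, $\theta_r(k)$ and the translates of $\sigma(k)$ vary by bounded factors on the lattice cell centered at any $k\ne0$. Using $\widehat\chi(q)^2\lesssim(1+|q|^2)^{-1}$ and
\begin{equation}\label{riesz}
\int_{\R^3}\frac{dq}{|q|^2|q-k|^2}=\frac C{|k|},
\end{equation}
we find, for all $\kappa\in\R^3$ and $1\le\rho\le r$,
\begin{equation}\label{sums}
\sum_\beta w_\beta\sigma(q+\kappa)\lesssim\sigma(\kappa)^{1/2},\qquad
\sum_\beta w_\beta\theta_r(q)\lesssim1,\qquad
\sum_{|q|>1/\rho}w_\beta\theta_r(q)\lesssim\frac\rho r .
\end{equation}

\subsection{Window functions}

\begin{definition}
A window function of length $n$, momentum $\kappa\in\frac{2\pi}L\Z^3$ and profile $\Phi$ is a function of one chain of the form
\[
g(\gamma)=\frac1n\sum_{s\in I}a_s\,\ee^{i\kappa\cdot x_s}\,\Phi(x_{s+m}-x_s),
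\]
where $m\ge0$, $I\subset\{1,\dots,N-m\}$ is an interval of $n$ integers, $|a_s|\le1$, and $\Phi$ is a constant or a Schwartz function.
\end{definition}

If $\Phi(z)=\int\ee^{iv\cdot z}d\nu(v)$, we denote by $[\Phi]$ the total variation of $\nu$. Thus $\sup|\Phi|\le[\Phi]$.

\begin{lemma}\label{window}
If $g$ is as above, then $X_\beta g$ is a window function of length $n$, momentum $\kappa+q$ and profile
\begin{equation}\label{profile}
i(\kappa\cdot e')\Phi(z)+(\ee^{iq\cdot z}-1)\,e'\cdot\nabla\Phi(z).
\end{equation}
With $b=|\kappa|[\Phi]+[\nabla\Phi]$, we have
\[
\|g\|^2\lesssim[\Phi]^2\sigma(\kappa)/n,\qquad
\|\nabla g\|^2\lesssim b^2/n,\qquad
\cE(g)\lesssim b^2\sigma(\kappa)^{1/2}/n .
\]
Finally, $\E X_\beta g=0$ unless $q=-\kappa$, and always $|\E X_\beta g|\le|q|\,[\Phi]$.
\end{lemma}

\begin{proof}
Formula (\ref{profile}) is the chain rule. For the bound on $\|g\|$ it suffices, by Minkowski's inequality, to take $\Phi(z)=\ee^{iv\cdot z}$. The phases of the terms $s+j$ and $s$ then differ by a centered Gaussian variable of variance
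\[
(j-m)_+|\kappa|^2+\min\{j,m\}\big(|\kappa-v|^2+|v|^2\big)\ge j|\kappa|^2/2 .
\]
Hence $\|g\|^2\le\frac2n\sum_{0\le j<n}\ee^{-j|\kappa|^2/4}\lesssim\sigma(\kappa)/n$. The function $g$ depends on at most $2n$ beads and $|\nabla_{x_s}g|\lesssim b/n$, which bounds $\|\nabla g\|$. The first bound, applied to $X_\beta g$, and (\ref{sums}) give the bound on $\cE(g)$.

A window function with nonzero momentum has zero mean, by translation invariance. If $q=-\kappa$, the first term of (\ref{profile}) vanishes because $q\cdot e'=0$. If $m=0$, so does the second. If $m\ge1$, then $z$ is Gaussian with covariance $m\,\mathrm{Id}$, and integration by parts in the direction $e'$ shows that the second term has mean $m^{-1}\E[(\ee^{iq\cdot z}-1)(e'\cdot z)\Phi(z)]$. Its modulus is at most $|q|[\Phi]$.
\end{proof}

For a set $\mathcal A$ of at least $M/4$ chains, define the centered empirical average
\[
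\langle g\rangle_{\mathcal A}=|\mathcal A|^{-1}\sum_{\gamma\in\mathcal A}\big(g(\gamma)-\E g\big).
\]

\begin{lemma}\label{average}
Let $(g_\alpha)$ be a finite family of window functions with profiles $\Phi_\alpha$, in which no momentum occurs more than twice. Let $B_\alpha\in W^{1,2}(\mu)$ depend only on the chains outside $\mathcal A$, and let $F=\sum_\alpha\langle g_\alpha\rangle_{\mathcal A}B_\alpha$. Then
\begin{equation}\label{rem}
X_\beta F=\sum_\alpha\E[X_\beta g_\alpha]B_\alpha+R_\beta,\qquad
R_\beta:=\sum_\alpha\langle X_\beta g_\alpha\rangle_{\mathcal A}B_\alpha+\sum_\alpha\langle g_\alpha\rangle_{\mathcal A}X_\beta B_\alpha ,
\end{equation}
and
\begin{align}
\|F\|^2&\lesssim\frac1M\sum_\alpha\|g_\alpha\|^2\|B_\alpha\|^2,\label{av1}\\
\|\nabla F\|^2&\lesssim\frac1M\sum_\alpha\big(\|\nabla g_\alpha\|^2\|B_\alpha\|^2+\|g_\alpha\|^2\|\nabla B_\alpha\|^2\big),\label{av2}\\
\|\nabla F\|^2+\sum_\beta w_\beta\|R_\beta\|^2&\lesssim S:=\frac1M\sum_\alpha\big(\cE(g_\alpha)\|B_\alpha\|^2+\|g_\alpha\|^2\cE(B_\alpha)\big),\label{av3}\\
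\cE(F)&\lesssim S+L^{-3}\sum_\alpha[\Phi_\alpha]^2\|B_\alpha\|^2 .\label{av4}
\end{align}
\end{lemma}

\begin{proof}
Identity (\ref{rem}) is the product rule. The chains are independent, and functions of one chain with different momenta are both orthogonal and uncorrelated. This gives (\ref{av1}). The gradient of $F$ with respect to a chain $\gamma\in\mathcal A$ is $|\mathcal A|^{-1}\sum_\alpha\nabla g_\alpha(\gamma)B_\alpha$, to which the same orthogonality applies. The other derivatives are estimated by (\ref{av1}). This proves (\ref{av2}). Applying (\ref{av1}) to the two sums in $R_\beta$, we get (\ref{av3}). By Lemma \ref{window}, the matrix $\E[X_\beta g_\alpha]$ has at most two nonzero entries in each row and column, and $w_\beta|\E X_\beta g_\alpha|^2\le L^{-3}[\Phi_\alpha]^2$. This gives (\ref{av4}).
\end{proof}

\subsection{Reading the flow from a chain}

Let $r\ge1$ be a power of two with $r^2\le N/2$, and let $|k|\le1/r$. Denote by $h^r_\alpha$ the window function with $m=r^2$, $I=\{1,\dots,N-m\}$, $a_s=1$, momentum $-k$ and profile
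\[
\Phi_\alpha(z)=\frac{2^{3/2}}{1-\ee^{-r^2|k|^2/4}}\,(\ee^{-ik\cdot z}-1)\,(e\cdot z)\,\ee^{-|z|^2/(2r^2)} .
\]
Let $\Phi_{\alpha\beta}$ be the profile of $X_\beta h^r_\alpha$. On average, $h^r_\alpha$ responds to the mode $\alpha$ of the flow and to no other.

\begin{lemma}\label{est}
We have $\E X_\beta h^r_\alpha=\delta_{\alpha\beta}$ for every mode $\beta$. Moreover,
\begin{gather}
[\Phi_\alpha]\lesssim\frac1{|k|},\qquad[\Phi_{\alpha\beta}]\lesssim\frac1{r|k|},\qquad[\nabla\Phi_{\alpha\beta}]\lesssim\frac{|q|+1/r}{r|k|},\label{h1}\\
\|X_\beta h^r_\alpha\|^2\lesssim\frac1N\Big(\frac{\theta_r(q)}{r|k|^2}+\sigma(q-k)\Big),\label{h2}\\
\|h^r_\alpha\|^2\lesssim\frac{r^2}{N|k|^2},\qquad
\|\nabla h^r_\alpha\|^2\lesssim\frac1{Nr^2|k|^2},\qquad
\cE(h^r_\alpha)\lesssim\frac1{Nr|k|^2}.\label{h3}
\end{gather}
\end{lemma}

\begin{proof}
The mean vanishes unless $q=k$. If $q=k$, it equals the constant in front of $\Phi_\alpha$ times
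\[
\E\Big[|\ee^{ik\cdot z}-1|^2\Big(e\cdot e'-\frac{(e\cdot z)(e'\cdot z)}{r^2}\Big)\ee^{-|z|^2/(2r^2)}\Big],
\]
where $z$ is Gaussian with covariance $r^2\mathrm{Id}$. The last factor has mean $2^{-3/2}$ and halves the covariance. The components of $z$ along $k$ and $k^\perp$ are independent. So the expectation is $2^{-3/2}\cdot2(1-\ee^{-r^2|k|^2/4})\cdot\frac12\,e\cdot e'$, as required.

The functions $z\mapsto|k|\Phi_\alpha(rz)$ form a bounded subset of the Schwartz space. By (\ref{profile}), this gives (\ref{h1}). Writing $\ee^{iq\cdot z}-1=iq\cdot z\int_0^1\ee^{itq\cdot z}dt$, it also gives
\[
[\Phi_{\alpha\beta}]\lesssim1+\frac{\min\{1,r|q|\}}{r|k|}\lesssim1+\frac{\min\{1,r|q-k|\}}{r|k|}.
\]
Since $\min\{1,r^2|q-k|^2\}\,\sigma(q-k)\lesssim r\theta_r(q-k)\lesssim r\theta_r(q)$, Lemma \ref{window} yields (\ref{h2}).

The profile $\Phi_\alpha$ is odd in $e\cdot z$, so its Gaussian mean is zero. Hence terms of $h^r_\alpha$ whose indices differ by at least $r^2$ are orthogonal, which gives the first bound in (\ref{h3}). The second is contained in Lemma \ref{window}. The third follows from the second, (\ref{h2}) and (\ref{sums}), because $\sigma(k)^{1/2}\lesssim|k|^{-1}\le(r|k|^2)^{-1}$.
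\end{proof}

\subsection{Construction of the corrector}

\begin{proposition}\label{screen}
Let $I$ be an interval of $n$ beads of the tagged chain, let $a_s\in[-1,1]$, and let $F_0=\frac1n\sum_{s\in I}a_s\,e_1\cdot x_s$. There is a real $F\in W^{1,2}(\mu)$, whose conditional expectation given the tagged chain is zero, such that
\[
\|F\|^2\lesssim n,\qquad\cE(F_0+F)\lesssim1/\zeta(n).
\]
\end{proposition}

\begin{proof}
\textbf{Step 1}. The function $A_\alpha=X_\alpha F_0$ is a window function of length $n$, momentum $k$ and constant profile $e\cdot e_1$. Thus $\|A_\alpha\|^2\lesssim\min\{1,\sigma(k)/n\}$. Also $\|\nabla F_0\|^2\le1/n$. Hence $\cE(F_0)\lesssim n^{-1/2}$, and if $c\sqrt n\le16$ we take $F=0$.

Assume $c\sqrt n>16$. Then $M\ge cN^2>16$, and we divide the untagged chains into two sets $\mathcal A_1,\mathcal A_2$ of at least $M/4$ chains each. Let $r_0\in[1/c,2/c)$ and $r_1\in(\sqrt n/4,\sqrt n/2]$ be powers of two, and let $r$ run over the powers of two in $[r_0,r_1]$. The modes with $|k|\le1/r_0$ are partitioned into the bands
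\[
K_r=\{\alpha:1/(2r)<|k|\le1/r\}\quad(r<r_1),\qquad K_{r_1}=\{\alpha:|k|\le1/r_1\}.
\]
For $\alpha\in K_r$, Lemma \ref{window} gives
\begin{equation}\label{A}
\begin{gathered}
\|A_\alpha\|^2\lesssim\frac{r^2}n,\qquad\|\nabla A_\alpha\|^2\lesssim\frac{|k|^2}n,\qquad\cE(A_\alpha)\lesssim\frac{|k|}n,\\
\|X_\beta A_\alpha\|^2\lesssim\frac{|k|^2\sigma(q+k)}n,\qquad
\cE(X_\beta A_\alpha)\lesssim\frac{|k|^2|q+k|^2\sigma(q+k)^{1/2}}n .
\end{gathered}
\end{equation}
In Steps 2--4 we fix $r$, and we let $\rho$ be the largest power of two not exceeding $(r/c)^{1/2}$. Then
\begin{equation}\label{rho}
1\le\rho\le r,\qquad\rho/r\asymp1/(c\rho)\asymp(cr)^{-1/2}.
\end{equation}
Integrals in $k$ are over $|k|\lesssim1/r$, and integrals in $q$ are over $|q|\lesssim1/\rho$. We repeatedly use $M^{-1}=(N/c)L^{-3}$ and the symmetry $k\mapsto-k$.

\textbf{Step 2}. Define
\[
F_r=\sum_{\alpha\in K_r}\langle h^r_\alpha\rangle_{\mathcal A_1}A_\alpha .
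\]
By (\ref{rem}) and Lemma \ref{est}, $X_\beta F_r=1_{\{\beta\in K_r\}}A_\beta+R^r_\beta$, where
\begin{equation}\label{R}
R^r_\beta=\sum_{\alpha\in K_r}\langle X_\beta h^r_\alpha\rangle_{\mathcal A_1}A_\alpha+\sum_{\alpha\in K_r}\langle h^r_\alpha\rangle_{\mathcal A_1}X_\beta A_\alpha .
\end{equation}
Inserting (\ref{h2}), (\ref{h3}) and (\ref{A}) into (\ref{av1}) and (\ref{av2}), we obtain
\begin{gather}
\|F_r\|^2\lesssim\frac1{cn}\int\frac{r^4}{|k|^2}dk\lesssim\frac{r^3}{cn},\qquad
\|\nabla F_r\|^2\lesssim\frac1{cn}\int\Big(\frac1{|k|^2}+r^2\Big)dk\lesssim\frac1{cnr},\label{F1}\\
\|R^r_\beta\|^2\lesssim\frac1{cn}\int\Big(\frac{r\theta_r(q)}{|k|^2}+r^2\sigma(q-k)\Big)dk\lesssim\frac{\theta_r(q)}{cn}.\label{Rnorm}
\end{gather}
In particular, by (\ref{sums}),
\begin{equation}\label{high}
\|\nabla F_r\|^2+\sum_{|q|>1/\rho}w_\beta\|R^r_\beta\|^2\lesssim\frac1{cn}\,\frac\rho r .
\end{equation}
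For the modes $|q|\le1/\rho$ we only get $1/(cn)$, which is not summable over $r$. We shall cancel these modes by means of the chains in $\mathcal A_2$.

\textbf{Step 3}. Let $|q|\le1/\rho$. We apply (\ref{av4}) to the two sums in (\ref{R}). By Lemma \ref{window} and (\ref{h1}),
\[
\cE(X_\beta h^r_\alpha)\lesssim\frac{\sigma(q-k)^{1/2}}{N\rho^2r^2|k|^2},\qquad
\|X_\beta h^r_\alpha\|^2\lesssim\frac{\sigma(q-k)}{Nr^2|k|^2}.
\]
So the energy of the first sum is at most a constant times
\[
\frac1{cn}\int\Big(\frac{\sigma(q-k)^{1/2}}{\rho^2|k|^2}+\frac{\sigma(q-k)}{r^2|k|}+\frac c{|k|^2}\Big)dk .
\]
By (\ref{h1}), (\ref{h3}) and (\ref{A}), that of the second sum is at most a constant times
\[
\frac1{cn}\int\Big(\frac{\sigma(q+k)}r+\frac{r^2\sigma(q+k)^{1/2}}{\rho^2}+c\,\sigma(q+k)\Big)dk .
\]
We sum over $\beta$ with the weight $L^{-3}|q|^{-2}$ and pass to the integral in $q$. In the domain of integration, $r|k|\lesssim1$ and $\sigma(q-k)\lesssim|q-k|^{-2}$. Therefore
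\begin{align}
\frac1{L^3}\sum_{|q|\le1/\rho}\frac{\cE(R^r_\beta)}{|q|^2}
&\lesssim\frac1{cn}\iint\Big(\frac1{\rho^2|k|^2|q-k|}+\frac1{r^2|k||q-k|^2}+\frac c{|k|^2}+\frac c{|q-k|^2}\Big)\frac{dk\,dq}{|q|^2}\nonumber\\
&\lesssim\frac1{cn}\Big(\frac1{\rho^3}+\frac1{r^3}+\frac c{r\rho}+\frac c{r^2}\Big)
\lesssim\frac1{cn}\Big(\frac1{\rho^3}+\frac c{r\rho}\Big).\label{Ren}
\end{align}
For the first term we enlarged the domain to $|k|,|q|\lesssim1/\rho$ and used scaling; the function $|k|^{-2}|q|^{-2}|q-k|^{-1}$ is locally integrable on $\R^6$. For the second and fourth terms we used (\ref{riesz}).

\textbf{Step 4}. The functions $R^r_\beta$ do not depend on the chains in $\mathcal A_2$. Define
\[
\widetilde F_r=\sum_{|q|\le1/\rho}\langle h^\rho_\beta\rangle_{\mathcal A_2}R^r_\beta .
\]
Then $X_\beta\widetilde F_r=1_{\{|q|\le1/\rho\}}R^r_\beta+\widetilde R^r_\beta$, where $\widetilde R^r_\beta$ is the remainder in (\ref{rem}). By (\ref{av3}), (\ref{h3}), (\ref{Rnorm}) and (\ref{Ren}),
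\begin{equation}\label{second}
\|\nabla\widetilde F_r\|^2+\sum_\beta w_\beta\|\widetilde R^r_\beta\|^2
\lesssim\frac1{cL^3}\sum_{|q|\le1/\rho}\frac{\rho^{-1}\|R^r_\beta\|^2+\rho^2\cE(R^r_\beta)}{|q|^2}
\lesssim\frac1{cn}\Big(\frac1{c\rho}+\frac\rho r\Big).
\end{equation}
In the same way (\ref{av1}) gives $\|\widetilde F_r\|^2\lesssim\rho^2/(c^2n)\le r^3/(cn)$.

\textbf{Step 5}. Let $F=\sum_r(\widetilde F_r-F_r)$. Its conditional expectation given the tagged chain is zero, and $\|F\|^2\lesssim r_1^3/(cn)\lesssim\sqrt n/c\le n$. By construction,
\[
X_\beta(F_0+F)=1_{\{|q|>1/r_0\}}A_\beta+\sum_r\big(\widetilde R^r_\beta-1_{\{|q|>1/\rho(r)\}}R^r_\beta\big).
\]
We have $\|\nabla F_0\|^2+\sum_{|q|>1/r_0}w_\beta\|A_\beta\|^2\lesssim r_0/n\lesssim1/(cn)$. The triangle inequality, (\ref{high}), (\ref{second}) and (\ref{rho}) now give
\[
\cE(F_0+F)^{1/2}\lesssim(cn)^{-1/2}\Big(1+\sum_{r\ge r_0}(cr)^{-1/4}\Big)\lesssim(cn)^{-1/2}.
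\]
Since $\zeta(n)\asymp cn$, the real part of $F$ has all the required properties.
\end{proof}

\section{Friction of a strand}

We now bound the total force on a piece of the tagged chain by the dissipation (\ref{diss}). Until Proposition \ref{friction}, we fix $\varepsilon\in(0,1/10)$ and powers of two $\ell$ and $J$ such that
\[
\ell\le\xi,\qquad\ell^\varepsilon\le J<2\ell^\varepsilon,
\]
with $\ell$ larger than a constant depending on $\varepsilon$. An interval of the tagged chain is cut into consecutive \textit{blocks} of $\ell^2$ beads, the last one possibly shorter. For a block $B$, let $Q=Q_B$ be the cube of side $J\ell$ centered at its first bead. We take this bead as the origin. Dilations of a cube are about its center. Since $L\ge\ell^2$, the cube $3Q$ is much smaller than $\T$.

\subsection{Good blocks}

By translation invariance, we may realize the tagged chain on two Brownian paths issued from the origin, and every other chain on a Brownian path with uniform starting point. These paths are independent and have duration at most $N$.

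\begin{lemma}\label{hit}
Let $K$ be the $r$-neighborhood of a point $Z$, with $r\le\ell$, or the $(2h/J)$-neighborhood of a segment $Z$ of length $h\le\ell$. Put $\kappa=r$ or $\kappa=h/\log J$, respectively. A Brownian path from $x$ hits $K$ by time $N$ with probability $\lesssim\kappa/\operatorname{dist}(x,Z)$. The expected number of untagged paths that hit $K$ is $\lesssim c\kappa$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the periodization of $\ee^{-|x|\sqrt{2/N}}/(2\pi|x|)$, which is the Green function of Brownian motion on $\T$ killed at rate $1/N$. Then $\int_\T\Gamma=N$ and $\Gamma(x)\lesssim1/|x|$, with $|x|$ the distance on $\T$. Also $\Gamma(x)\gtrsim1/|x|$ for $|x|\le2\ell$. Hence a uniform measure $\nu$ on $Z$ of mass $C\kappa$ satisfies $\Gamma*\nu\ge1$ on $K$. Since $\ee^{-t/N}\,\Gamma*\nu(W_t)$ is a supermartingale, the hitting probability from $x$ is at most $\ee\,\Gamma*\nu(x)$. This proves the first claim. For the second, average over $x$ and multiply by $M$.
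\end{proof}

Let $h\in[J,\ell]$ be a power of two. An edge of the grid $h\Z^3\cap Q$ is \textit{blocked} if some bead lies within distance $2h/J$ of it, and \textit{free} otherwise. Two edges are adjacent if they lie on a common elementary square.

\begin{definition}
The block $B$ is good if:
\begin{enumerate}
\item[(i)] all its beads lie in $\frac12Q$;
\item[(ii)] no unit ball centered in $3Q$ contains more than $J$ beads, and at most $J^4$ of the cubes $3Q_{B'}$ meet $3Q$;
\item[(iii)] for no $h$ is there a connected set of $j:=\lceil5\log\ell\rceil$ blocked edges.
\end{enumerate}
\end{definition}

\begin{lemma}\label{good}
A block fails to be good with probability $\lesssim1/\ell$.
\end{lemma}

\begin{proof}
Condition (i) fails with probability at most $C\ee^{-J^2/C}$, by the Gaussian maximal inequality.

For $1\le m\le N$, the density of $x_{s+m}-x_s$ on $\T$ is $\lesssim m^{-3/2}$. By the Markov property, the number of tagged beads in a given ball of radius $2$ has $d$-th moment at most $C_d$. For any other chain this moment is at most $C_dN/L^3$. By independence and $c\le1$, the total number of beads in the ball has bounded moments of every order. In the same way, the number of blocks whose first bead lies in $6Q$ has $d$-th moment at most $C_dJ^{3d}$. Markov's inequality with $d$ large, and a union bound over $O(J^3\ell^3)$ balls, show that (ii) fails with probability $\lesssim1/\ell$.

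For (iii), there are $\lesssim\ell^4C_0^j$ choices of $h$ and of a connected set of $j$ edges. Given one, select $j'\ge j/C_1$ of its edges at mutual distances at least $2h$. Here $C_0,C_1$ are absolute constants. Call \textit{tubes} the $(2h/J)$-neighborhoods of the selected edges. By Lemma \ref{hit}, a path starting in one tube hits another by time $N$ with probability at most
\[
\vartheta=\frac C{\log J}\sum_{m=1}^jm^{-1/3}\lesssim\frac{j^{2/3}}{\log J},
\]
which tends to zero as $\ell\to\infty$. Put $z=(\ee C_0)^{C_1}$. We may assume $z\vartheta\le1/2$. If $T$ is the number of tubes hit by one of our paths, the strong Markov property gives $\PP(T\ge m)\le\vartheta^{m-1}\PP(T\ge1)$. Thus
\[
\E z^T\le1+2z\,\PP(T\ge1).
\]
The sum of $\PP(T\ge1)$ over all paths is at most $2+Cjch/\log J\lesssim1$, because $ch\le1$. By independence and Markov's inequality, all $j'$ tubes are hit with probability $\lesssim z^{-j'}\le(\ee C_0)^{-j}$. So (iii) fails with probability $\lesssim\ell^4\ee^{-j}\le1/\ell$.
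\end{proof}

\subsection{Estimate of the pressure}

Fix a configuration and arbitrary forces $f$, and let $u,P$ solve (\ref{stokes}). Adding a linear function to $P$, we have $-\nabla^2u+\nabla P=\tilde f$ in $3Q$. Put
\[
E_B=\int_{3Q}|\nabla u|^2+\sum_{x_\iota\in3Q}|f_\iota|^2 .
\]
We need two known facts. The first is the inequality of Ne\v cas \cite[Chapter IV]{BF}: on a cube $\Lambda$, the $L^2$ distance of $P$ from its mean is at most an absolute constant times
\[
\sup\Big\{\int P\operatorname{div}v:\ v\in C_c^\infty(\Lambda;\R^3),\ \int|\nabla v|^2\le1\Big\}.
\]
The second is \cite[Lemma 1]{Timar}. Let $\Pi$ be a minimal set of edges separating two vertices of a graph, and let $\mathcal C$ be a family of cycles generating its cycle space. Then, for every partition of $\Pi$ into two nonempty parts, some cycle of $\mathcal C$ meets both. In a box of $h\Z^3$ the elementary squares generate the cycle space, so $\Pi$ is connected in our sense.

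\begin{lemma}\label{pressure}
If $B$ is good, there is a constant $P_0$ such that $\int_Q|P-P_0|^2\lesssim J^{15}E_B$.
\end{lemma}

\begin{proof}
\textbf{Step 1}. Consider a cubic box of side $Jh$ or $2Jh$ in $h\Z^3\cap Q$. We claim that any two connected sets $V,V'$ of its vertices, each of diameter at least $Jh$, are joined by a path of free edges in the box. If not, take a minimal set $\Pi$ of blocked edges separating $V$ from $V'$. By minimality and the connectedness of $V$ and $V'$, removing $\Pi$ leaves exactly two components, and every edge of $\Pi$ joins them. Thus $\Pi$ is connected, and by (iii) it has fewer than $j$ edges. It lies in a cube of side $O(jh)$, which is much smaller than $Jh$. The vertices of the box outside this cube are connected to each other without using $\Pi$, and they include points of both $V$ and $V'$. This is a contradiction.

\textbf{Step 2}. For each power of two $h\in[J,\ell]$, divide $Q$ into cubes $\Lambda$ of side $Jh$. Step 1, applied to opposite faces, gives a free path crossing $\Lambda$. Choose a vertex $z_\Lambda$ on it and put
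\[
P_\Lambda=(\chi_b*P)(z_\Lambda),\qquad b=h/J\ge1,\qquad\chi_b=b^{-3}\chi(\cdot/b).
\]
If $h<\ell$, let $\Lambda'$ be the cube of the next size that contains $\Lambda$. A free edge of length $2h$ consists of two free edges of length $h$. By Step 1, $z_\Lambda$ and $z_{\Lambda'}$ are therefore joined in $\Lambda'$ by a path $\eta$ of $O(J^3)$ free edges of length $h$. The field
\[
v(x)=\int\chi_b(x-\eta(t))\,\eta'(t)\,dt
\]
has divergence $\chi_b(\cdot-z_\Lambda)-\chi_b(\cdot-z_{\Lambda'})$, and $\|\nabla v\|_{L^2(\R^3)}\lesssim J^3h\,b^{-5/2}=J^4b^{-3/2}$. Add to $v$ the radial field, supported within distance $2b$ of $z_{\Lambda'}$, whose divergence is $(\chi_b-\chi_{2b})(\cdot-z_{\Lambda'})$. By scaling, the bound on the gradient is preserved. The resulting field vanishes on the support of $\tilde f$, because no bead is within $2b$ of $\eta$ or within $4b$ of $z_{\Lambda'}$. Testing the Stokes equation with it, and using $|\Lambda|=J^6b^3$, we get
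\begin{equation}\label{chain}
|\Lambda|\,|P_\Lambda-P_{\Lambda'}|^2\lesssim J^{14}\int_{2\Lambda'}|\nabla u|^2 .
\end{equation}

\textbf{Step 3}. The smallest cubes have side $J^2$ and $b=1$. For these, let $\bar P$ be the mean of $P$ on $2\Lambda$. The inequalities of Ne\v cas and Poincar\'e give
\[
|P_\Lambda-\bar P|^2\lesssim\int_{2\Lambda}|P-\bar P|^2\lesssim\int_{2\Lambda}\big(|\nabla u|^2+J^4|\tilde f|^2\big).
\]
Hence $\int_\Lambda|P-P_\Lambda|^2\lesssim J^{10}\int_{2\Lambda}(|\nabla u|^2+|\tilde f|^2)$. By (ii), $\int_{2Q}|\tilde f|^2\lesssim JE_B$. Let $P^{(h)}$ be the function equal to $P_\Lambda$ on each cube of side $Jh$. Summing over the cubes, and using (\ref{chain}), we obtain
\[
\int_Q|P-P^{(J)}|^2\lesssim J^{11}E_B,\qquad\int_Q|P^{(h)}-P^{(2h)}|^2\lesssim J^{14}E_B .
\]
The function $P_0=P^{(\ell)}$ is constant. There are $O(\log\ell)$ values of $h$, and $(\log\ell)^2\lesssim J$. The triangle inequality concludes the proof.
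\end{proof}

\subsection{Estimate of the force}

\begin{lemma}\label{force}
Let $I$ be an initial interval of the block $B$. There is a function $K_I\ge0$ of the configuration, with $\E[K_I;\,B\text{ good}]\lesssim J^{18}\ell$, such that, whenever $B$ is good,
\[
\Big|\sum_{s\in I}e_1\cdot f_s\Big|^2\le K_IE_B\qquad\text{for all }f .
\]
\end{lemma}

\begin{proof}
Let $B$ be good. Let $d_1(x)$ be the distance from $x$ to the beads of $I$, and let $d_2(x)$ be the distance to the union of $\T\setminus Q$ and all the other beads. Put
\[
v=\frac{(d_2-1)_+}{\max\{1,\,(d_1-1)_++(d_2-1)_+\}} .
\]
Then $0\le v\le1$ and $|\nabla v|\lesssim(1+d_1+d_2)^{-1}$. The function $v$ vanishes outside $Q$ and on the unit balls around the beads not in $I$. It equals $1$ on the unit ball around each $x_s$, $s\in I$, with $d_2(x_s)\ge3$. By (ii), the number of remaining beads of $I$ is $\lesssim J\,|\{d_1\le1,\ d_2\le4\}|$. Testing the Stokes equation with $ve_1$ gives
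\[
\sum_{s\in I}(\chi*v)(x_s)\,e_1\cdot f_s=\int\nabla u_1\cdot\nabla v-\int(P-P_0)\,\partial_1v .
\]
By Lemma \ref{pressure} and the Cauchy--Schwarz inequality, we may take
\[
K_I=CJ^{15}\int_Q\frac{dx}{(1+d_1+d_2)^2}\lesssim J^{15}\Big(J^3\ell+\sum_r\frac{V_r}{r^2}\Big),
\]
where $r$ runs over the powers of two in $[1,\ell]$ and $V_r=|\{x\in Q:d_1\le r,\ d_2\le r\}|$.

By (i), a point $x$ counted in $V_r$ is at distance more than $\ell$ from $\partial Q$. So it is within $r$ of a bead of $I$ and of a bead outside $I$. We apply Lemma \ref{hit} to two independent paths. If the second bead precedes $I$ on the tagged chain, the probability is $\lesssim r^2/|x|^2$. If it belongs to another chain, the probability is $\lesssim(r/|x|)\,cr$. If it follows $I$, we move the origin to the last bead of $I$ and obtain $r^2/|x|^2$ again. In every case only $|x|\lesssim J\ell$ has to be considered, by (i). Hence
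\[
\E[V_r;\,B\text{ good}]\lesssim r^2J\ell+cr^2J^2\ell^2\lesssim r^2J^2\ell ,
\]
and we sum over the $O(\log\ell)$ values of $r$.
\end{proof}

\begin{proposition}\label{friction}
Let $1\le n\le N$ and $1\le\ell\le\xi_n$. Let the real sequence $(a_s)$ be supported in an interval of $n$ beads of the tagged chain, with $|a_s|\le1$ and $|a_{s+1}-a_s|\le4/\ell^2$. For every $\varepsilon>0$ and all real random forces $f\in L^2(\mu)$,
\[
\Big(\E\sum_sa_s\,e_1\cdot f_s\Big)^2\lesssim\ell^\varepsilon\,\frac n\ell\ \E[f\cdot Hf].
\]
\end{proposition}

\begin{proof}
For bounded $\ell$ this follows from $H\ge\mathrm{Id}$. Decreasing $\ell$ by a factor less than $2$, we may therefore work in the setting of this section. Cut the interval into at most $2n/\ell^2$ blocks. On a block $B$, summation by parts gives $a=\sum_I\lambda_I1_I$, where $I$ runs over the initial intervals and $\sum_I|\lambda_I|\le5$. Put $K_B=5\sum_I|\lambda_I|K_I$. By Lemma \ref{force}, if $B$ is good, then
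\[
\Big|\sum_{s\in B}a_s\,e_1\cdot f_s\Big|^2\le K_BE_B .
\]
For any block the left side is at most $\ell^2\sum_{s\in B}|f_s|^2$. By (ii) and (\ref{diss}), the sum of $E_B$ over the good blocks is at most $J^4f\cdot Hf$. Thus, in every configuration,
\[
\Big|\sum_sa_s\,e_1\cdot f_s\Big|^2\le2\Big(J^4\sum_{B\text{ good}}K_B+\ell^2\,\#\{B\text{ not good}\}\Big)\,f\cdot Hf .
\]
By Lemmas \ref{good} and \ref{force}, the factor in parentheses has expectation $\lesssim J^{22}n/\ell$. Apply the Cauchy--Schwarz inequality in $L^2(\mu)$ and replace $\varepsilon$ by $\varepsilon/22$.
\end{proof}

\section{The crossover from Zimm to Rouse dynamics}

Recall that $\xi=\min\{1/c,\sqrt N\}$ and that $\psi$ is defined in (\ref{psi}).

\begin{theorem}\label{main}
There is a constant $C$, depending only on $\chi$, and for each $\varepsilon>0$ a constant $C_\varepsilon$, depending only on $\chi$ and $\varepsilon$, with the following property. Whenever $M,N,L$ satisfy (\ref{standing}), and for all $1\le p<N$, $1\le s\le N$ and $t\ge1$, the three numbers
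\[
(\sqrt N+cN)\,D,\qquad\frac{(N/p)^{3/2}+c(N/p)^2}{\tau_p},\qquad\frac{\Delta_s(t)}{\psi(t)}
\]
lie between $C_\varepsilon^{-1}\xi^{-\varepsilon}$ and $C$.
\end{theorem}

\begin{proof}
Let $\phi=e_1\cdot x_s$. For a sequence $a$ on the tagged chain, write $\partial_a=\sum_{s'}a_{s'}\,e_1\cdot\nabla_{x_{s'}}$. For $F\in W^{1,2}(\mu)$, integration by parts gives
\begin{equation}\label{ibp}
\E[\partial_aF]=\E[F\,\partial_aU],\qquad\|\partial_aU\|^2=\sum_{s'}(a_{s'+1}-a_{s'})^2 .
\end{equation}

\textbf{Step 1} (diffusion coefficient). Apply Proposition \ref{screen} with $a=1$ on an interval of $n$ beads containing $s$. The difference $F_0-\phi$ is a linear function of the bonds, and $\|F_0-\phi\|^2\le n$. Lemma \ref{var} gives
\begin{equation}\label{up}
D\lesssim1/\zeta(N),\qquad\Delta_s(t)\lesssim n+t/\zeta(n)\quad(1\le n\le N).
\end{equation}
If $a=1$ on the whole chain, (\ref{ibp}) shows that $\E[\partial_a(\phi+F)]=1$ for every $F$. Proposition \ref{friction}, with $n=N$, $\ell=\xi$ and $f=\nabla(\phi+F)$, gives $1\lesssim\xi^\varepsilon\zeta(N)\cE(\phi+F)$. Hence $D\gtrsim\xi^{-\varepsilon}/\zeta(N)$.

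\textbf{Step 2} (displacement of a bead). Let $1\le t\le N\zeta(N)$, and choose an integer $n\in[1,N]$ with $n\zeta(n)\asymp t$. Then $n\asymp\min\{t^{2/3},(t/c)^{1/2}\}\asymp\psi(t)$, and (\ref{up}) gives $\Delta_s(t)\lesssim\psi(t)$. For the lower bound take $a_{s'}=(1-|s'-s|/n)_+$, which is supported on at most $2n$ beads. We have $\partial_a\phi=1$ and $\|\partial_aU\|^2\le2/n$. By (\ref{ibp}) and Proposition \ref{friction} with $\ell=\xi_n$,
\[
1=\big(\E[\partial_a(\phi+F)]-\E[F\partial_aU]\big)^2
\lesssim\xi^\varepsilon\zeta(n)\cE(\phi+F)+\frac{\|F\|^2}n
\lesssim\frac{\xi^\varepsilon}n\big(t\,\cE(\phi+F)+\|F\|^2\big).
\]
By Lemma \ref{var}, $\Delta_s(t)\gtrsim\xi^{-\varepsilon}\psi(t)$. If $t\ge N\zeta(N)$, then $\psi(t)\asymp t/\zeta(N)$. The two bounds then follow from (\ref{up}) with $n=N$ and from $\Delta_s(t)\gtrsim Dt$.

\textbf{Step 3} (relaxation times). Let $n=N/p$ and $a_s=\cos(\pi p(s-\frac12)/N)$. This sequence is an eigenvector of the discrete Neumann Laplacian, with eigenvalue $\lambda=4\sin^2(\pi p/2N)\asymp n^{-2}$. Thus $\partial_aU=\lambda NY_p$. By (\ref{ibp}) and $\partial_aY_p=1/2$,
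\[
\E[Y_pF]=\frac{\E[\partial_aF]}{\lambda N},\qquad\|Y_p\|^2=\frac1{2\lambda N}\asymp\frac{n^2}N .
\]
Since $|a_{s+1}-a_s|\le\pi/n$, Proposition \ref{friction} applies to the whole chain with $\ell=\xi_n$. By (\ref{vartau}),
\[
\tau_p\lesssim\frac{n^2}N\,\xi^\varepsilon\frac N{\xi_n}\asymp\xi^\varepsilon\,(n^{3/2}+cn^2).
\]
Next, apply Proposition \ref{screen} to $F_0=Y_p$ and test (\ref{vartau}) with $Y_p+F$. As $\E[Y_pF]=0$, we get
\[
\tau_p\gtrsim\|Y_p\|^2\zeta(N)\gtrsim cn^2 .
\]
Finally, test (\ref{vartau}) with $Y_p$ itself. We have
\[
\cE(Y_p)=\frac1{2N}+\frac1{N^2}\sum_{s,s'}a_sa_{s'}\,g(|s-s'|),\qquad
g(m)=\sum_\alpha w_\alpha(e\cdot e_1)^2\ee^{-m|k|^2/2}.
\]
The function $g$ is nonnegative and decreasing, and $g(m)\lesssim(1+m)^{-1/2}$. The partial sums of $a$ are $O(n)$. For fixed $s$, the terms with $|s'-s|\le n$ contribute $O(\sqrt n)$, and so do the others, by summation by parts. Hence $\cE(Y_p)\lesssim\sqrt n/N$, and $\tau_p\ge\|Y_p\|^2/\cE(Y_p)\gtrsim n^{3/2}$.
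\end{proof}

Since $\xi\le1/c$, the loss in Theorem \ref{main} is a constant when the concentration is bounded from below. This gives the Rouse laws at every fixed concentration.

\begin{corollary}
Let $c_0>0$. For $c_0\le c\le1$ and $L\ge N$, the quantities $D$, $\tau_p$ and $\Delta_s(t)$, $t\ge1$, are bounded above and below by constant multiples of
\[
\frac1N,\qquad\Big(\frac Np\Big)^2,\qquad\sqrt t+\frac tN ,
\]
respectively. The constants depend only on $c_0$ and $\chi$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{AED} P. Ahlrichs, R. Everaers, B. D\"unweg, Screening of hydrodynamic interactions in semidilute polymer solutions: a computer simulation study, \textit{Phys. Rev. E} 64 (2001), 040501.

\bibitem{BF} F. Boyer, P. Fabrie, \textit{Mathematical Tools for the Study of the Incompressible Navier--Stokes Equations and Related Models}, Springer, 2013.

\bibitem{dG} P.-G. de Gennes, Dynamics of entangled polymer solutions. II. Inclusion of hydrodynamic interactions, \textit{Macromolecules} 9 (1976), 594--598.

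\bibitem{DFGW} A. De Masi, P. A. Ferrari, S. Goldstein, W. D. Wick, An invariance principle for reversible Markov processes. Applications to random motions in random environments, \textit{J. Stat. Phys.} 55 (1989), 787--855.

\bibitem{DE} M. Doi, S. F. Edwards, \textit{The Theory of Polymer Dynamics}, Clarendon Press, 1986.

\bibitem{EF} S. F. Edwards, K. F. Freed, Theory of the dynamical viscosity of polymer solutions, \textit{J. Chem. Phys.} 61 (1974), 1189--1202.

\bibitem{FMS} J. Farago, H. Meyer, A. N. Semenov, Anomalous diffusion of a polymer chain in an unentangled melt, \textit{Phys. Rev. Lett.} 107 (2011), 178301.

\bibitem{Fixman} M. Fixman, Variational bounds for polymer transport coefficients, \textit{J. Chem. Phys.} 78 (1983), 1588--1593.

\bibitem{FE} K. F. Freed, S. F. Edwards, Polymer viscosity in concentrated solutions, \textit{J. Chem. Phys.} 61 (1974), 3626--3633.

\bibitem{FP} K. F. Freed, A. Perico, Considerations on the multiple scattering representation of the concentration dependence of the viscoelastic properties of polymer systems, \textit{Macromolecules} 14 (1981), 1290--1298.

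\bibitem{KV} C. Kipnis, S. R. S. Varadhan, Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions, \textit{Comm. Math. Phys.} 104 (1986), 1--19.

\bibitem{LQSY} C. Landim, J. Quastel, M. Salmhofer, H.-T. Yau, Superdiffusivity of asymmetric exclusion process in dimensions one and two, \textit{Comm. Math. Phys.} 244 (2004), 455--481.

\bibitem{LD} B. Liu, B. D\"unweg, Translational diffusion of polymer chains with excluded volume and hydrodynamic interactions by Brownian dynamics simulation, \textit{J. Chem. Phys.} 118 (2003), 8061--8072.

\bibitem{Prakash} J. R. Prakash, Universal dynamics of dilute and semidilute solutions of flexible linear polymers, \textit{Curr. Opin. Colloid Interface Sci.} 43 (2019), 63--79.

\bibitem{Rath} B. R\'ath, A short proof of the phase transition for the vacant set of random interlacements, \textit{Electron. Commun. Probab.} 20 (2015), no. 3.

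\bibitem{RP} J. Rotne, S. Prager, Variational treatment of hydrodynamic interaction in polymers, \textit{J. Chem. Phys.} 50 (1969), 4831--4837.

\bibitem{Rouse} P. E. Rouse, A theory of the linear viscoelastic properties of dilute solutions of coiling polymers, \textit{J. Chem. Phys.} 21 (1953), 1272--1280.

\bibitem{Timar} \'A. Tim\'ar, Boundary-connectivity via graph theory, \textit{Proc. Amer. Math. Soc.} 141 (2013), 475--480.

\bibitem{Zimm} B. H. Zimm, Dynamics of polymer molecules in dilute solution: viscoelasticity, flow birefringence and dielectric loss, \textit{J. Chem. Phys.} 24 (1956), 269--278.

\end{thebibliography}

\end{document}
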